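\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[The Lipschitz class of $c_0(\Gamma)$]{Asymptotically uniformly flat norms\\ and the Lipschitz class of $c_0(\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an infinite dimensional Banach space of density $\kappa<\aleph_\omega$ is Lipschitz isomorphic to $c_0(\kappa)$ if and only if it is an $\mathcal L_\infty$ space with an equivalent asymptotically uniformly flat norm. Equivalently, each of its separable subspaces lies in a copy of $c_0$. The same characterization holds for weakly compactly generated spaces of any density and, under the generalized continuum hypothesis, for all spaces.

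We also show that every asymptotically uniformly flat space $X$ admits a bi-Lipschitz embedding into some $c_0(\Gamma)$ and, if it is not separable, is Lipschitz isomorphic to $X\oplus c_0(\omega_1)$.
\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B80, 46B26; Secondary: 46B03, 46B06.}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Godefroy, Kalton, and Lancien \cite{GKL} proved that a separable Banach space has an equivalent asymptotically uniformly flat (AUF) norm exactly when it embeds linearly into $c_0$. They deduced that a Banach space which is Lipschitz isomorphic to $c_0$ is isomorphic to $c_0$. Neither statement survives the passage to $c_0(\Gamma)$, as the example of Aharoni and Lindenstrauss \cite{AL} shows. This leaves the problem of describing the spaces which are Lipschitz isomorphic to $c_0(\Gamma)$.

Answers are known within special classes. Among $C(K)$ spaces, the condition is that $K$ have finite Cantor--Bendixson index (\cite{DGZ}, \cite[Theorem 6.3]{JLS}). For weakly compactly generated spaces of small density there are linear characterizations in \cite{GKL}. In general, an equivalent AUF norm is necessary \cite{GKL}. Causey characterized the existence of such a norm by upper tree estimates \cite{C2}, and extended this to a transfinite scale of flatness conditions which, for $C(K)$ spaces, matches the Cantor--Bendixson index \cite{C1}. The existence of an equivalent AUF norm is separably determined \cite{CFL}. Our main result says that flatness, together with the obvious local condition, is also sufficient.

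\begin{theorem}\label{main}
Let $X$ be an infinite dimensional real Banach space of density $\kappa$. Assume either that $\kappa<\aleph_\omega$ or that the generalized continuum hypothesis holds. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is Lipschitz isomorphic to $c_0(\kappa)$.
\item $X$ is an $\mathcal L_\infty$ space which admits an equivalent AUF norm.
\item Every separable subspace of $X$ is contained in a subspace isomorphic to $c_0$.
\end{enumerate}
\end{theorem}

No projections, generating compact sets, or decompositions as twisted sums are assumed. Cardinal arithmetic enters in one place only. Let $\lambda(X)$ be the least cardinality of a subset of $X^*$ which separates the points of $X$. Write $\lambda^{+n}$ for the $n^{th}$ successor of a cardinal $\lambda$, and $\lambda^{+\omega}=\sup_n\lambda^{+n}$. The following is a theorem of ZFC.

\begin{theorem}\label{zfc}
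Conditions (i)--(iii) are equivalent for every infinite dimensional $X$ whose density $\kappa$ satisfies $\kappa<\lambda(X)^{+\omega}$.
\end{theorem}

Since $\aleph_0\leqslant\lambda(X)\leqslant\kappa\leqslant 2^{\lambda(X)}$, this contains Theorem \ref{main}. It also applies to all weakly compactly generated spaces, for which $\lambda(X)=\kappa$ (see \cite{HMVZ}). We do not know whether the cardinal hypothesis can be dropped. Without it, we prove only that (ii) makes $X\oplus c_0(\kappa)$ Lipschitz isomorphic to $c_0(\kappa)$ (Theorem \ref{stable}). The extra summand is removed by the second part of the next result, which needs no local hypothesis.

\begin{theorem}\label{flat}
Let $X$ be an infinite dimensional Banach space of density $\kappa$ which admits an equivalent AUF norm.
\begin{enumerate}[(i)]
\item $X$ admits a bi-Lipschitz embedding into $c_0(\kappa)$.
\item $X$ is Lipschitz isomorphic to $X\oplus c_0(\mu)$ whenever $\mu\leqslant\kappa$ and $\mu<\lambda(X)^{+\omega}$.
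\end{enumerate}
\end{theorem}

Item (i) is sharp within the scale of \cite{C1}. For large $\Lambda$, the $p$-asymptotically uniformly smooth space $\ell_p(\Lambda)$ embeds into no $c_0(\Gamma)$. The same is true of a certain $C(K)$ with Cantor--Bendixson index $\omega+1$ (see \cite{PHK}, \cite{HS}), and this space has an equivalent $1$-AUF norm by \cite[Theorem 1.2]{C1}.

Several ingredients have antecedents. The link between covers and embeddings into $c_0(\Gamma)$ is due to Pelant and Swift (\cite{PHK}, \cite{Sw}). Lipschitz liftings were first used to produce Lipschitz isomorphisms in \cite{AL}; see also \cite{K}. The change of variables in Theorem \ref{succ} may be compared with the one in \cite{O}. The formula in Lemma \ref{toggle} is a discrete relative of Pitman's transform \cite{P}, and Lipschitz equivalences between balls and spheres are the subject of the recent preprint \cite{BS}.

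\section{Flat norms and covers}

Banach spaces are real, subspaces are closed, and products carry the supremum metric. We write $M\approx N$ if there is a bi-Lipschitz bijection between $M$ and $N$. The family of finite subsets of $J$ is denoted by $[J]$, and $c_0^+(J)$ is the positive cone of $c_0(J)$. ``Homogeneous'' means positively homogeneous, and $\sup\varnothing=0$.

\subsection{Flatness}
The norm of $X$ is AUF if there exists $\sigma>0$ such that $\limsup\|x+u_\gamma\|\leqslant1$ for each $x\in B_X$ and each weakly null net $(u_\gamma)\subset\sigma B_X$. By the duality in \cite[Section 2]{C1}, this holds if and only if for some $0<c\leqslant1$,
\begin{equation}\label{auf}
\liminf\|x^*+u^*_\gamma\|\geqslant\|x^*\|+c\liminf\|u^*_\gamma\|
\end{equation}
for all $x^*\in X^*$ and all bounded, weak$^*$ null nets $(u^*_\gamma)$. Subspaces of AUF spaces are AUF, and quotients inherit \eqref{auf} with the same $c$. In this section $X$ satisfies \eqref{auf}.

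\begin{lemma}\label{net}
For each finite dimensional $E\subset X$ and $\ee>0$ there is a finite set $F(E,\ee)\subset B_{X^*}$ which $(1-\ee)$-norms $E$ and satisfies
\[c\dist(x^*,F(E,\ee))\leqslant\|x^*\|-\|x^*|_E\|+\ee\qquad(x^*\in B_{X^*}).\]
Consequently, if $E'\supset E$ is a subspace, $u\in E'$, and $x^*\in B_{X^*}$, then
\begin{equation}\label{tel}
|x^*(u)|\leqslant c^{-1}\bigl(\|x^*|_{E'}\|-\|x^*|_E\|+\ee\bigr)\|u\|+\max_{f\in F(E,\ee)}|f(u)|.
\end{equation}
\end{lemma}

\begin{proof}
The function $x^*\mapsto\|x^*|_E\|$ is weak$^*$ continuous. So by \eqref{auf}, each $f\in B_{X^*}$ has a weak$^*$ neighborhood in $B_{X^*}$ on which $c\|x^*-f\|\leqslant\|x^*\|-\|x^*|_E\|+\ee$. Take a finite subcover and add finitely many norming functionals. For \eqref{tel}, apply the first inequality to a norm preserving extension of $x^*|_{E'}$.
\end{proof}

\begin{lemma}\label{chain}
Let $T_B:W\to X$, $B\in[J]$, be uniformly bounded, finite rank operators with $T_\varnothing=0$. Let $E_B$ be the span of the ranges of the $T_A$, $A\subset B$, and let $F_B=F(E_B,2^{-|B|})$. Suppose that $\|T_B^*f-T_{B'}^*f\|\leqslant2^{1-|B|}$ whenever $A\subsetneq B\subset B'$ and $f\in F_A$. Then there is a constant $\Lambda$ with the following properties.
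\begin{enumerate}[(i)]
\item $\|\sum_{k=1}^n(T_{B_k}-T_{B_{k-1}})w_k\|\leqslant\Lambda\max_k\|w_k\|$ whenever $B_0\subset\dots\subset B_n$.
\item If $v:(0,\infty)\to W$ is bounded and strongly measurable, then $h\mapsto\int_0^\infty T_{\{h>u\}}v(u)\,du$ is $\Lambda\|v\|_\infty$-Lipschitz on $c_0^+(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that the inclusions are strict and $\|w_k\|\leqslant1$. Fix $x^*\in B_{X^*}$ and put $\pi_k=\|x^*|_{E_{B_k}}\|$. For $k\geqslant2$, \eqref{tel} bounds the value of $x^*$ on the $k^{th}$ term by a constant times $\pi_k-\pi_{k-2}+2^{-k}$. These numbers have sum at most $3$.

(ii) Enumerate the support of $h$ as $\iota_1,\iota_2,\dots$ with $h(\iota_k)$ non-increasing, and let $B_k=\{\iota_1,\dots,\iota_k\}$. The integral equals
\begin{equation}\label{abel}
\sum_k(T_{B_k}-T_{B_{k-1}})\int_0^{h(\iota_k)}v(u)\,du.
\end{equation}
Thus (i) gives the estimate for two finitely supported functions which are non-increasing in a common enumeration. The segment joining any two finitely supported functions splits into finitely many pieces whose endpoints are such pairs. Finally, approximate $h$ by $h1_{\{h>\ee\}}$.
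\end{proof}

\begin{lemma}\label{czero}
If $\dim X=\infty$, there are operators $U:X\to c_0$ and $V:c_0\to X$ with $UV=I$, $\|U\|\leqslant2$, and $\|V\|\leqslant4/c^2$. Moreover, $X$ contains a copy of $c_0(\lambda(X))$.
\end{lemma}

\begin{proof}
The Josefson--Nissenzweig theorem gives a normalized, weak$^*$ null sequence $(g_n)$. By \eqref{auf}, $\liminf\dist(g_n,H)\geqslant c$ for every finite dimensional $H\subset X^*$. Given $u_i\in X^*$ and $v_i\in X$ for $i<k$, let $E=\spn\{v_i:i<k\}$, and let $H$ be spanned by these $u_i$ and $F(E,2^{-k})$. Choose $u_k\in E^\perp$ within $2^{-k}$ of some $g_n$, $n\geqslant k$, with $\dist(u_k,H)>c/2$. Then choose $v_k$ annihilated by $H$, with $u_k(v_k)=1$ and $\|v_k\|\leqslant2/c$. The system is biorthogonal, $(u_k)$ is weak$^*$ null, and \eqref{tel} gives $\sum_k|x^*(v_k)|\leqslant4/c^2$ on $B_{X^*}$. This proves the first assertion.

If $\lambda(X)$ is uncountable, choose unit vectors $v_\xi$, $\xi<\lambda(X)$, such that $v_\xi$ is annihilated by all the sets $F(E,1/n)$ with $E$ spanned by finitely many earlier vectors. Fewer than $\lambda(X)$ functionals are involved at each stage. The family is a monotone basic sequence, and it has an upper $c_0$ estimate by \eqref{tel}.
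\end{proof}

\subsection{Covers and liftings}
Put $\eta=c/8$ and $\theta=1-\eta/2$.

\begin{proposition}\label{cover}
For each $k\geqslant0$ there is a cover $\mathcal U_k$ of $B_X$ by non-empty subsets, each contained in a ball of radius $\theta^k$, such that every closed ball of radius $\eta\theta^k$ meets only finitely many members of $\mathcal U_k$.
\end{proposition}

\begin{proof}
Fix $x\in X$. Let $D$ be the set of $f\in S_{X^*}$ which norm some $v$ with $\|v-x\|\leqslant2\eta$ and $\|v\|\geqslant1/2$. We claim that $D$ is totally bounded. If not, there is a net $(f_\gamma)\subset D$ with weak$^*$ limit $f$ and $\|f_\gamma-f\|\to d>0$. Then $\|f\|\leqslant1-cd$, and the corresponding vectors satisfy
\[\|v_\gamma\|=f(v_\gamma)+(f_\gamma-f)(x)+(f_\gamma-f)(v_\gamma-x)\leqslant(1-cd)\|v_\gamma\|+2\eta d+o(1).\]
Hence $cd/2\leqslant2\eta d$, which is absurd.

For $y\in X$ define $\Phi_y\in\ell_\infty(\eta B_X)$ by $\Phi_y(z)=\max\{\|y-z\|,1/2\}$. If $y,y'\in x+\eta B_X$, then $\|\Phi_y-\Phi_{y'}\|\leqslant\sup_{f\in D}|f(y-y')|$. So $\Phi$ maps every ball of radius $\eta$ onto a relatively compact set. By Stone's theorem, $\ell_\infty(\eta B_X)$ has a locally finite open cover by sets of diameter at most $\eta/2$. The preimages form a cover $\mathcal V$ of $B_X$, and each ball of radius $\eta$ meets finitely many of its members. If $x,y$ lie in the same member, then
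\[\|y-\eta x\|\leqslant\Phi_y(\eta x)\leqslant\Phi_x(\eta x)+\eta/2\leqslant\theta.\]
Now let $\mathcal U_0=\{B_X\}$. To obtain $\mathcal U_{k+1}$, enclose each $U\in\mathcal U_k$ in a ball $z+\theta^kB_X$ and replace it by the non-empty sets $U\cap(z+\theta^kV)$, $V\in\mathcal V$.
\end{proof}

Let $(U_\iota)_{\iota\in I}$ list the disjoint union of these covers. Fix $x_\iota\in U_\iota$, and write $r_\iota=\theta^k$ when $\iota$ comes from $\mathcal U_k$. If $\dim X=\infty$, then $|I|$ is the density of $X$. Define
\[p_\iota(x)=(\eta r_\iota-\dist(x,U_\iota))^+\qquad(x\in S_X),\]
and extend $p=(p_\iota)$ homogeneously. Then $p:X\to c_0^+(I)$ is $3$-Lipschitz and $\|p(x)\|=\eta\|x\|$. Taking a member of $\mathcal U_k$ containing $x$, where $\theta r<2\theta^k\leqslant r$, we see that
\begin{equation}\label{know}
\text{for $x\in S_X$ and $0<r\leqslant1$ there is $\iota$ with $\|x-x_\iota\|\leqslant r$ and $p_\iota(x)\geqslant\eta r/4$.}
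\end{equation}

\begin{proof}[Proof of Theorem \ref{flat}(i)]
For distinct $x,y\in S_X$, let $k$ be least with $3\theta^k\leqslant\|x-y\|$, and let $x\in U_\iota\in\mathcal U_k$. Then $p_\iota(y)=0$ and $p_\iota(x)\geqslant\eta\theta\|x-y\|/3$. So $p/\eta$ is a bi-Lipschitz map between subsets of unit spheres, and its homogeneous extension is bi-Lipschitz.
\end{proof}

\begin{proposition}\label{lift}
Let $Y$ be a subspace of $X$, let $\mathcal J$ be a closed ideal in some $\ell_\infty(\Sigma)$, and let $U:Y\to\mathcal J$ be an operator. There is a homogeneous Lipschitz map $\widetilde U:X\to\mathcal J$ such that $\widetilde U(x+y)=\widetilde Ux+Uy$ for all $x\in X$ and $y\in Y$.
\end{proposition}

\begin{proof}
Assume $\|U\|\leqslant1$ and extend $U$ to a contraction $\widehat U:X\to\ell_\infty(\Sigma)$. This induces a contraction $f:Z=X/Y\to\ell_\infty(\Sigma)/\mathcal J$. It is enough to find a Lipschitz lifting $L$ of $f$ on $B_Z$. Indeed, we may then extend $L$ homogeneously from $S_Z$ and put $\widetilde Ux=\widehat Ux-L(x+Y)$.

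We use the covers above for $Z$. For $z\in B_Z$ choose $g_z\in f(z)$ with $\|g_z\|\leqslant2$, and write $g_\iota=g_{x_\iota}$. Call a subset of $\Sigma$ \emph{small} if its indicator lies in $\mathcal J$. Call $\sigma\in\Sigma$ \emph{good for} $\iota$ if $|g_\iota(\sigma)-g_{\iota'}(\sigma)|\leqslant4r_{\iota'}$ for every $\iota'$ such that $r_{\iota'}\geqslant r_\iota$ and $U_{\iota'}$ meets $x_\iota+\eta r_{\iota'}B_Z$. There are finitely many such $\iota'$, and each has $\|x_\iota-x_{\iota'}\|\leqslant3r_{\iota'}$. So all $\sigma$ outside a small set are good for $\iota$. Every $\sigma$ is good for the member of $\mathcal U_0$. Therefore
\[L(z)(\sigma)=\sup\bigl\{g_\iota(\sigma)-7r_\iota-14\eta^{-1}\|z-x_\iota\|:\sigma\text{ is good for }\iota\bigr\}\]
defines a Lipschitz map $B_Z\to\ell_\infty(\Sigma)$.

Fix $z$ and $m$, and for $k\leqslant m$ let $z\in U_{\iota_k}\in\mathcal U_k$. For $\sigma$ outside a small set, $\sigma$ is good for $\iota_m$ and $|g_{\iota_k}(\sigma)-g_z(\sigma)|\leqslant3\theta^k$ for all $k\leqslant m$. Fix such a $\sigma$. The index $\iota_m$ shows that $L(z)(\sigma)\geqslant g_z(\sigma)-38\theta^m/\eta$.

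For the reverse estimate, let $\sigma$ be good for $\iota$. If $\|z-x_\iota\|>\eta$, the term corresponding to $\iota$ is below $g_z(\sigma)$. Otherwise take the largest $k\leqslant m$ with $\theta^k\geqslant r_\iota$ and $\|z-x_\iota\|\leqslant\eta\theta^k$. Then $g_\iota(\sigma)\leqslant g_z(\sigma)+7\theta^k$, and maximality gives $\theta^k\leqslant\theta^m+r_\iota+2\|z-x_\iota\|/\eta$. Hence $L(z)(\sigma)\leqslant g_z(\sigma)+7\theta^m$. As $m$ was arbitrary, $L(z)-g_z\in\mathcal J$.
\end{proof}

\section{Half-lines and boxes}

We call bijections $T_\pi:M_\pi\to N_\pi$ a \emph{Lipschitz family} if $(\pi,u)\mapsto(\pi,T_\pi u)$ is bi-Lipschitz. Here the parameters $\pi$ and the sets $M_\pi$, $N_\pi$ lie in fixed Banach spaces.

\begin{lemma}\label{toggle}
There is a homogeneous bijection $\Theta:c_0\to[0,\infty)\times c_0^+$ such that $\Theta$ and $\Theta^{-1}$ are $3$-Lipschitz and the first coordinate of $\Theta v$ is $\|v^+\|$.
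\end{lemma}

\begin{proof}
Put $m_n=\sup_{k\geqslant n}v_k^+$, $y_n=m_n+m_{n+1}-v_n$, and $\Theta v=(m_1,y)$. For real numbers satisfying $v_n+y_n=m_n+m_{n+1}$, the relations $m_n=\max\{m_{n+1},v_n\}$ and $m_{n+1}=\min\{m_n,y_n\}$ are equivalent. So the inverse is given by $m_{n+1}=\min\{m_1,y_1,\dots,y_n\}$, which tends to $0$, and $v_n=m_n+m_{n+1}-y_n$.
\end{proof}

For $r\geqslant-\|v^+\|$ we write $v\boxplus r=\Theta^{-1}(\Theta v+(r,0))$.

\begin{lemma}\label{cube}
There is a Lipschitz family $H_\rho:\rho B_{c_0}\times c_0\to c_0$, $\rho\geqslant0$, jointly homogeneous in all variables, such that $H_\rho(0,0)=0$ and $H_0(0,z)=z$.
\end{lemma}

\begin{proof}
By taking a $c_0$-product, it suffices to prove this with $[-\rho,\rho]$ in place of $\rho B_{c_0}$. Lemma \ref{toggle} yields homogeneous bi-Lipschitz bijections $c_0\to c_0^+\times c_0(c_0)$ and $\Xi:[0,\infty)\times c_0\to c_0$. The map $\Theta^{-1}$ takes $[0,2\rho]\times c_0^+$ onto $\{v\in c_0:v\leqslant2\rho\}$, and
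\[(v,(w_n))\mapsto\bigl(\Xi(2\rho-v_n,w_n)-\Xi(2\rho,0)\bigr)_n\]
takes $\{v\leqslant2\rho\}\times c_0(c_0)$ onto $c_0(c_0)=c_0$. Composing, we get a homogeneous Lipschitz family $H'_\rho:[-\rho,\rho]\times c_0\to c_0$. Subtract $H'_\rho(0,0)$ and then apply the inverse of $H'_0(0,\cdot)$.
\end{proof}

The next lemma absorbs a box in $c_0(\mu^+)$ into $c_0(\mu)$, given a vector $p$ which bounds, at every scale, the ordinals that occur. Its proof is postponed to the last section.

\begin{lemma}\label{code}
Let $\mu$ be an infinite cardinal. There is a Lipschitz family
\[C_{p,\rho}:\{b\in c_0(\mu^+):|b|\leqslant\rho\}\times c_0(\mu)\to c_0(\mu),\]
indexed by the pairs $(p,\rho)\in c_0^+(\mu^+)\times\ell_\infty(\mu^+)$ such that $0\leqslant\rho_\delta\leqslant\sup_{\alpha>\delta}p_\alpha$ for all $\delta<\mu^+$.
\end{lemma}

\section{Absorbing $c_0(\Gamma)$}

Fix an infinite cardinal $\mu$ and let $J=\mu^+\times\nn$. For $w\in\ell_\infty(J)$ write $w_\delta=(w_{\delta,n})_n$. For $B\subset J$, let $\underline B$ be its projection to $\mu^+$.

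\begin{lemma}\label{read}
Let $Y$ be an AUF space of density $\mu^+$. There are uniformly bounded operators $U_\delta:Y\to c_0$, $\delta<\mu^+$, and operators $T_B:c_0(J)\to Y$, $B\in[J]$, with $T_\varnothing=0$, such that
\begin{enumerate}[(i)]
\item for each $y\in Y$, $U_\delta y=0$ for all sufficiently large $\delta$,
\item the conclusions of Lemma \ref{chain} hold for $(T_B)$,
\item if $w$ is supported in $B$, and either $\delta\in\underline B$ or $\underline B\subset\delta$, then $U_\delta T_Bw=w_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the usual closing off argument, we construct increasing families of subspaces $Y_\delta\subset Y$ and $\Phi_\delta\subset Y^*$, $\delta<\mu^+$, of density at most $\mu$, with $\bigcup Y_\delta=Y$. We require that $Y_\delta$ be $1$-norming for $\Phi_\delta$, and that $\Phi_\delta$ contain $F(E,1/n)$ for all $n$ and all $E$ in a directed family of finite dimensional subspaces with dense union in $Y_\delta$. At stage $\delta$ we apply Lemma \ref{czero} to $Y/Y_\delta$. This gives $U_\delta:Y\to c_0$, vanishing on $Y_\delta$, and a right inverse $V_\delta:c_0\to Y/Y_\delta$. We arrange that $V_\delta$ has range in $Y_{\delta+1}/Y_\delta$ and that the coordinates $u_{\delta,n}$ of $U_\delta$ lie in $\Phi_{\delta+1}$.

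Lemma \ref{net} gives $c\dist(y^*,\Phi_\delta)\leqslant\|y^*\|-\|y^*|_{Y_\delta}\|$ for all $y^*$. In particular, norm preserving extensions from $Y_\delta$ lie in $\Phi_\delta$. Hence $Y^*=\Phi_\delta\oplus Y_\delta^\perp$, and the projection $R_\delta$ onto $\Phi_\delta$ satisfies $\|R_\delta y^*\|=\|y^*|_{Y_\delta}\|$. Consequently,
\[\|R_{\delta+1}y^*-R_\delta y^*\|\leqslant2\dist(R_{\delta+1}y^*,\Phi_\delta)\leqslant\frac2c\bigl(\|y^*|_{Y_{\delta+1}}\|-\|y^*|_{Y_\delta}\|\bigr).\]
So $(My^*)_\delta=V_\delta^*(R_{\delta+1}y^*-R_\delta y^*)$ defines an operator $M:Y^*\to\ell_1(J)$. It sends $(u_{\delta,n})$ to the unit vector basis. It follows that $(U_\delta)_{\delta\in A}:Y\to c_0(A\times\nn)$ is onto for each finite $A$.

We define $T_B$ by induction on $|B|$. In the notation of Lemma \ref{chain}, let $F=\bigcup_{A\subsetneq B}F_A$. Choose a finite $B^+\supset B$ outside which each $Mf$, $f\in F$, has norm less than $2^{-|B|}$. By local reflexivity, $M^*|_{\ell_\infty(B^+)}$ is the pointwise weak$^*$ limit of operators $S_\gamma:\ell_\infty(B^+)\to Y$ of norm at most $\|M\|$. For $\delta\in\underline B$ we have $U_\delta S_\gamma w\to w_\delta$ weakly in $c_0$. After passing to convex combinations, this convergence is in norm. We use the surjectivity just noted to correct the small error, and compose with the restriction to $B^+$. The result is a finite rank operator $T_B$ such that $\|T_B\|\leqslant\|M\|+1$, $\|T_B^*f-Mf\|\leqslant2^{-|B|}$ for $f\in F$, and (iii) holds for $\delta\in\underline B$. Lemma \ref{chain} now gives (ii).

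Item (i) is clear. Since the $T_B$ have finite rank, there is a closed, unbounded set of $\delta$ such that $T_B$ has range in $Y_\delta$ whenever $\underline B\subset\delta$. Keeping only these ordinals and relabeling, we obtain the rest of (iii).
\end{proof}

The operator $(U_\delta)_\delta$ need not take values in $c_0(J)$, so it provides no linear quotient. We use it instead to record the ordinals which occur in a vector of $c_0(\mu^+)$.

\begin{theorem}\label{succ}
If $X$ is AUF and has density at least $\mu^+$, then $X\oplus c_0(\mu^+)\approx X\oplus c_0(\mu)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{read} to a subspace $Y$ of density $\mu^+$. Let $\mathcal J$ be the closed ideal of those $w\in\ell_\infty(J)$ such that $w_\delta\in c_0$ for all $\delta$ and $w_\delta=0$ for all large $\delta$. Apply Proposition \ref{lift} to $(U_\delta):Y\to\mathcal J$ to obtain $\widetilde U=(\widetilde U_\delta)$. Fix $0<\ee\leqslant1/2$, to be specified below. For $x\in X$ and $b\in c_0(\mu^+)$, put
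\[g_\delta(x)=\|(\widetilde U_\delta x)^+\|,\qquad r_\delta(b)=\bigl(|b_\delta|-\ee\sup_{\gamma>\delta}|b_\gamma|\bigr)^+,\]
and let $\mathcal K=\{(x,b):r_\delta(b)\leqslant g_\delta(x)\text{ for all }\delta\}$. We show that $X\oplus c_0(\mu^+)\approx\mathcal K$ and $\mathcal K\times c_0(\mu)\approx X\oplus c_0(\mu)$. Together these give the theorem.

\emph{The first equivalence.} Suppose $w\in c_0(J)$ and $\|w_\delta\|\leqslant3|b_\delta|$ for all $\delta$. Define $h\in c_0^+(J)$ by
\[h(\delta,1)=3\min\bigl\{|b_\delta|/\ee,\ \sup_{\gamma\geqslant\delta}|b_\gamma|\bigr\},\qquad h(\delta,n)=|w_{\delta,n}|\quad(n>1).\]
Then $h\geqslant|w|$. Put
\[S(b,w)=\int_0^\infty T_{\{h>u\}}\bigl(\operatorname{sign}(w)1_{\{|w|>u\}}\bigr)\,du\in Y.\]
For fixed $w$, the integral is Lipschitz in $h$ by Lemma \ref{chain}(ii). For fixed $h$, it is Lipschitz in $w$ by \eqref{abel} and Lemma \ref{chain}(i), since the inner integrals in \eqref{abel} are truncations of $w$. Thus $S$ is Lipschitz. Also $S(b,-w)=-S(b,w)$.

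If $r_\delta(b)>0$, then $h(\delta,1)\geqslant h(\gamma,n)$ for all $\gamma\geqslant\delta$ and all $n$. So each set $B=\{h>u\}$ has either $\delta\in\underline B$ or $\underline B\subset\delta$. Lemma \ref{read}(iii) yields
\begin{equation}\label{exact}
U_\delta S(b,w)=w_\delta\qquad\text{whenever }r_\delta(b)>0.
\end{equation}
Define $\Omega_\pm(x,b)=(x+S(b,w^\pm),b)$, where $w^\pm_\delta=\bigl(\widetilde U_\delta x\boxplus(\pm r_\delta(b))\bigr)-\widetilde U_\delta x$. The map $\Omega_+$ is defined everywhere, $\Omega_-$ is defined on $\mathcal K$, and both are Lipschitz. If $r_\delta(b)=0$, then $w^\pm_\delta=0$. If $r_\delta(b)>0$, then by \eqref{exact} the map $\Omega_\pm$ replaces $\widetilde U_\delta x$ with $\widetilde U_\delta x\boxplus(\pm r_\delta(b))$. Hence $\Omega_+$ maps into $\mathcal K$. In either composition of the two maps, the second vector $w$ is the negative of the first. So they are mutually inverse.

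\emph{The second equivalence.} Let $d_\delta(x)=\sup_{\gamma\geqslant\delta}g_\gamma(x)$, and let $\ell$ be the Lipschitz constant of $\widetilde U$. For each $\iota\in I$, choose $\alpha_\iota<\mu^+$ such that $\widetilde U_\gamma x_\iota=0$ for $\gamma\geqslant\alpha_\iota$. If $x\in S_X$ and $g_\gamma(x)>0$, apply \eqref{know} with $r=g_\gamma(x)/2\ell$. The resulting $\iota$ has $\widetilde U_\gamma x_\iota\neq0$, so $\alpha_\iota>\gamma$. It follows by homogeneity that
\[\widetilde p_\alpha(x)=16\ell\eta^{-1}\sup\{p_\iota(x):\alpha_\iota=\alpha\}\]
defines a Lipschitz map $\widetilde p:X\to c_0^+(\mu^+)$ with $2d_\delta(x)\leqslant\sup_{\alpha>\delta}\widetilde p_\alpha(x)$.

Put $\rho_\delta(x,b)=g_\delta(x)+\ee\sup_{\gamma>\delta}|b_\gamma|$, so that $\mathcal K=\{(x,b):|b|\leqslant\rho(x,b)\}$. Let $D_x=\{b:|b|\leqslant2d(x)\}$. If $(x,b)\in\mathcal K$, then $b\in D_x$. If $b\in D_x$, then $\rho(x,b)\leqslant2d(x)$. So Lemma \ref{code} provides a Lipschitz map
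\[\mathcal K\times c_0(\mu)\ni(x,b,z)\mapsto\bigl(x,C_{\widetilde p(x),\rho(x,b)}(b,z)\bigr).\]
The preimages of $(x,z')$ correspond to the fixed points of the self-map of $D_x$ which sends $b$ to the first component of $C^{-1}_{\widetilde p(x),\rho(x,b)}(z')$. Choose $\ee$, depending only on the constant in Lemma \ref{code}, so that this map is $1/2$-Lipschitz. It then has a unique fixed point, which is a Lipschitz function of $(x,z')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}(ii)]
Let $\lambda=\lambda(X)$. By Lemma \ref{czero}, there is an isomorphism $U$ from a subspace of $X$ onto $c_0(\lambda)$. With $\widetilde U$ from Proposition \ref{lift}, the map $x\mapsto(x-U^{-1}\widetilde Ux,\widetilde Ux)$ shows that $X\approx\widetilde U^{-1}(0)\times c_0(\lambda)$. Hence $X\approx X\oplus c_0(\lambda)$. Theorem \ref{succ} then gives $X\approx X\oplus c_0(\lambda^{+n})$ whenever $\lambda^{+n}\leqslant\kappa$.
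\end{proof}

\section{Flat $\mathcal L_\infty$ spaces}

In this section $X$ is an infinite dimensional $\mathcal L_\infty$ space of density $\kappa$ which satisfies \eqref{auf}. We keep the notation $I$, $x_\iota$, $p$. Our aim is the following.

\begin{theorem}\label{stable}
$X\oplus c_0(\kappa)\approx c_0(\kappa)$.
\end{theorem}

We construct bijections between separable parts of the two sides, depending on a parameter. The parameters which describe a given point sufficiently well are bounded by a hypersurface, and this hypersurface is a Lipschitz copy of $c_0(\kappa)$. The two sides lead to different hypersurfaces. They are matched by a flow on the parameters which leaves the bijections unchanged.

\subsection{Projections and frames}
We use three facts from \cite{LR}. Finite dimensional subspaces of $X$ lie in uniformly complemented subspaces which are uniformly isomorphic to spaces $\ell_\infty^n$. Finite dimensional subspaces of $X^*$ lie in uniformly complemented, finite dimensional subspaces. The space $X^{**}$ is injective.

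Let $E\subset X$ and $H\subset X^*$ be finite dimensional. The second fact and local reflexivity give a finite rank operator $T$ on $X$, with a uniform norm bound, such that $T^*$ fixes $H$. Let $Q$ be a projection as in the first fact whose range contains $E+TX$. Then $Q+T-TQ$ is a projection onto $QX$ whose adjoint fixes $H$.

By induction on $|A|$ we may therefore choose uniformly bounded, finite rank projections $P_A$, $A\in[I]$, with $P_\varnothing=0$, as follows. The ranges $E_A$ are uniformly isomorphic to spaces $\ell_\infty^n$, and $x_\iota\in E_A$ for $\iota\in A$. For $A\subsetneq B$, we have $P_AP_B=P_BP_A=P_A$, and $P_B^*$ fixes $F(E_A,2^{-|A|})$. Lemma \ref{chain} applies to this family. In particular, the averages
\[P[h;u,v]=\frac1{v-u}\int_u^vP_{\{h>s\}}\,ds\qquad(h\in c_0^+(I),\ 0<u<v)\]
satisfy
\begin{equation}\label{avg}
\|P[h;u,v]-P[h';u,v]\|\leqslant\Lambda\|h-h'\|/(v-u).
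\end{equation}
Let $Y_j=(\bigoplus_{A\in[I]}E_A)_{c_0}$ for $j\geqslant0$, and let $Y=(\bigoplus_jY_j)_{c_0}$. Then $Y$ is isomorphic to $c_0(\kappa)$. We write its elements as $a=(a_j)=(a_{j,A})$.

A \emph{frame} is a pair $(t,\alpha)$, consisting of numbers $t_j\to0$ and functions $\alpha_j\in c_0(I)$, $j\geqslant0$, such that $t_0\geqslant1$, $t_j/2\leqslant t_{j+1}\leqslant t_j$, $0\leqslant\alpha_j\leqslant\alpha_{j+1}\leqslant1$, and
\begin{equation}\label{inh}
t_i\alpha_i(\iota)\geqslant4t_j\quad\Longrightarrow\quad\alpha_j(\iota)=1.
\end{equation}
Put $\alpha_{-1}=0$ and $N_j=\{\alpha_j=1\}$, and let $X_\alpha$ be the closure of $\bigcup_jE_{N_j}$. The frame $K$-\emph{controls} $x\in X$ if $\dist(x,E_{N_{j-1}})\leqslant Kt_j$ for all $j\geqslant0$. It $K$-\emph{controls} $a\in Y$ if $\|a_j\|\leqslant Kt_j$ for all $j$. Two frames are $\delta$-\emph{close} if $|t_j-t_j'|\leqslant\delta$ and $\max\{t_j,t_j'\}\|\alpha_j-\alpha_j'\|\leqslant\delta$ for all $j$.

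The following lemma is also proved in the last section. It is essential that its maps do not depend on $t$.

\begin{lemma}\label{chart}
For each $\alpha$ occurring in a frame there are an operator $F_\alpha:X_\alpha\to Y$ and a map $G_\alpha$ into $X_\alpha$, defined on those $a\in Y$ which are controlled by some frame $(t,\alpha)$, such that $G_\alpha(0)=0$ and the following hold. Here $K'$ depends only on $K$ and $X$.
\begin{enumerate}[(i)]
\item If $(t,\alpha)$ $K$-controls $x$ and $a$, then it $K'$-controls $F_\alpha x$ and $G_\alpha(a)$, and
\[G_\alpha(a+F_\alpha x)=G_\alpha(a)+x.\]
\item If moreover a $\delta$-close frame $(t',\alpha')$ $K$-controls $x'$ and $a'$, and $\|x-x'\|,\|a-a'\|\leqslant\delta$, then
\[\|F_\alpha x-F_{\alpha'}x'\|\leqslant K'\delta,\qquad\|G_\alpha(a)-G_{\alpha'}(a')\|\leqslant K'\delta.\]
\end{enumerate}
\end{lemma}

Let $Z_2=c_0(Y)$, regarded as a subspace of $Z_1=X\oplus c_0(Y)$. An element of $Z_1$ is $K$-controlled if each of its components is. For a controlled $z=(x,(y^n)_{n\geqslant1})$, put
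\[x^0=x,\qquad x^n=G_\alpha(y^n),\qquad T_\alpha z=\bigl(y^n+F_\alpha(x^{n-1}-x^n)\bigr)_{n\geqslant1}.\]
Comparison with $a'=0$ in (ii) shows that $x^n\to0$, so $T_\alpha z\in Z_2$. By (i), $G_\alpha$ sends the $n^{th}$ component of $T_\alpha z$ to $x^{n-1}$. Thus $T_\alpha$ is a bijection between the controlled elements of $Z_1$ and those of $Z_2$. Its inverse at $(\widehat y^{\,n})$ is given by $x^{n-1}=G_\alpha(\widehat y^{\,n})$ and $y^n=\widehat y^{\,n}-F_\alpha(x^{n-1}-x^n)$. Both $T_\alpha$ and $T_\alpha^{-1}$ inherit the control and Lipschitz estimates of Lemma \ref{chart}.

\subsection{Parameters}
For $A\in[I]$ and $j\geqslant0$, let
\[\cl_j(A)=A\cup\{\iota:p_\iota(x)>2^{-j}\text{ for some }x\in B_{E_A}\}.\]
This set is finite by compactness, and it increases with $A$. For $h\in c_0^+(I)$, put
\[(\cl_jh)(\iota)=\sup\{r>0:\iota\in\cl_j(\{h\geqslant r\})\}.\]
Then $\cl_j$ is a monotone, homogeneous, $1$-Lipschitz self-map of $c_0^+(I)$, and $\cl_jh\geqslant h$.

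A \emph{parameter} is a sequence $q=(s_j,b_j)_{j\geqslant0}$ in $(0,\infty)\times c_0(I)$ which tends to $0$. We let $\beta_j$ be the function $b_j/s_j$, truncated to $[0,1]$. A \emph{datum} is a pair $d=(\varpi,m)$, where $\varpi\in c_0^+(I)$ and $m=(m_j)_{j\geqslant0}\in c_0^+$ has $m_0\geqslant1$. Given $q$ and $d$, put $s_{-1}=0$ and
\[\rho_j=\max\{m_j,s_{j-1}/2\},\qquad R_j=\max\bigl\{\varpi,\tfrac12\cl_j\bigl(\sup_{i<j}s_i\beta_i\bigr)\bigr\},\qquad w_j=b_j-\min\{R_j,3s_j\}.\]
We say $q$ is $d$-\emph{admissible} if $s_j\geqslant\max\{\rho_j,\|w_j^-\|\}$ for all $j$, and $d$-\emph{tight} if equality holds for all $j$. Admissibility at level $j$ can be restated as follows:
\begin{equation}\label{adm}
s_j\geqslant\rho_j,\quad\text{and for each $\iota$, either }b_j(\iota)+s_j\geqslant R_j(\iota)\text{ or }b_j(\iota)\geqslant2s_j.
\end{equation}

\begin{lemma}\label{param}
The maps $q\mapsto(w_j)$ form a Lipschitz family, indexed by $d$, of bijections from the $d$-tight parameters onto $c_0(c_0(I))$.
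\end{lemma}

\begin{proof}
The map is Lipschitz in $(d,q)$. Its inverse is given by the recursion $s_j=\max\{\rho_j,\|w_j^-\|\}$, $b_j=w_j+\min\{R_j,3s_j\}$. A change of $\delta$ in $(d,w)$ changes each $s_j$ by at most $\delta$. Since $s_i\beta_i$ is the truncation of $b_i$ to $[0,s_i]$, induction shows that each $b_j$ changes by at most $4\delta$.
\end{proof}

Let $\varphi$ be the continuous function which equals $0$ on $(-\infty,0]$, $u$ on $[0,1]$, $2u-1$ on $[1,2]$, and $3$ on $[2,\infty)$. Let $\Phi_\tau$, $\tau\in\rr$, be the flow on $(0,\infty)\times c_0(I)$ of the $3$-Lipschitz vector field
\[\dot s=s,\qquad\dot b=s\,\varphi(b/s).\]
Along the flow, each $b(\iota)$ is a non-decreasing, $3$-Lipschitz function of $s$, and $u=b(\iota)/s$ satisfies $\dot u=\varphi(u)-u$. So the truncation of $u$ to $[0,1]$ is constant. Moreover, $u$ does not decrease while $u<2$, and $u$ stays at least $2$ once it reaches $2$.

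The \emph{orbit} of $q$ consists of all parameters of the form $q'=(\Phi_{\tau_j}(s_j,b_j))_j$. We write $q\preceq q'$ if all $\tau_j\geqslant0$, and $q'=\Phi_Lq$ if all $\tau_j=L$. The functions $\beta_j$ are constant on orbits.

\begin{lemma}\label{slide}
\begin{enumerate}[(i)]
\item If an orbit contains a $d$-admissible parameter, it contains exactly one $d$-tight parameter. This parameter precedes every $d$-admissible parameter of the orbit.
\item Let $(d,q)$ and $(\widetilde d,\widetilde q)$ be at distance at most $\delta$. Suppose that $q'$ and $\widetilde q\,'$ are tight for $d$ and $\widetilde d$, and are obtained from $q$ and $\widetilde q$ using times in $[-L,L]$. Then $\|q'-\widetilde q\,'\|\leqslant C_L\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\rho_j>0$ and $R_j$. Each inequality in \eqref{adm}, once valid, is strict at all later times. Since $w_j\in c_0(I)$, it follows that the admissible times on a flow line, if there are any, form a half-line $[\tau,\infty)$ on which equality holds only at $\tau$. Within an orbit, $\rho_j$ and $R_j$ are non-decreasing functions of $s_0,\dots,s_{j-1}$. Choosing the first admissible time, level by level, gives the result.

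(ii) Put $\ee=e^{3L}\delta$. Fix $j$ and let $D=\sup_{i<j}|s_i'-\widetilde s_i'|$. Since $s_i'\|\beta_i-\widetilde\beta_i\|\leqslant2\ee$, the values of $\rho_j$ and of $R_j$ for the two tight parameters differ by at most $D/2+\ee$. Let $(s,b)$ be the result of flowing $\widetilde q_j$ for the time which takes $q_j$ to $q_j'$. This point is within $\ee$ of $q_j'$.

If $s<12\ee$, then $\widetilde s_j'\leqslant12e^{2L}\ee$. Otherwise, flow on until $s$ has increased by $D/2+7\ee$. We claim that the resulting point satisfies \eqref{adm} with $\widetilde\rho_j$ and $\widetilde R_j$. This is immediate for the first condition, and for those $\iota$ at which $q_j'$ satisfies the first alternative. At any other $\iota$ we start with $b(\iota)-2s\geqslant-3\ee\geqslant-s/4$. From then on, $b(\iota)-2s$ has derivative at least $1/2$ with respect to $s$, so it becomes non-negative. This proves the claim.

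In both cases $\widetilde s_j'\leqslant s_j'+D/2+C_L\delta$. By symmetry and induction, $|s_j'-\widetilde s_j'|\leqslant2C_L\delta$ for all $j$. Finally, $\|b_j'-\widetilde b_j'\|\leqslant\ee+3|\widetilde s_j'-s|$.
\end{proof}

An admissible parameter, for any datum, determines a frame by
\[t_j=\min_{i\leqslant j}s_i,\qquad\alpha_j=\max_{i\leqslant j}\beta_i.\]
To check \eqref{inh}, choose $i'\leqslant i$ with $\beta_{i'}(\iota)=\alpha_i(\iota)$ and $j'\leqslant j$ with $s_{j'}=t_j$. Then $i'<j'$ and $R_{j'}(\iota)\geqslant2s_{j'}$, so $\beta_{j'}(\iota)=1$ by \eqref{adm}. Parameters at distance $\delta$ have $2\delta$-close frames, and $\alpha$ depends only on the orbit.

To $z=(x,(y^n))\in Z_1$ we attach the datum $d(z)=(p(x),m)$, where
\[m_0=\max\{1,\|z\|\},\qquad m_j=\sup\{\|y^n_l\|:n\geqslant1,\ l\geqslant j\}\quad(j\geqslant1).\]
It is a Lipschitz function of $z$.

\begin{lemma}\label{compare}
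\begin{enumerate}[(i)]
\item If $q$ is $d(z)$-admissible, then its frame $(16/\eta)$-controls $z$.
\item If $q$ is admissible for some datum and its frame $K$-controls $z$, where $K\geqslant1$, then $\Phi_Lq$ is $d(z)$-admissible whenever $e^L\geqslant1+20K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|x\|\leqslant t_0$, and $\|y^n_j\|\leqslant m_i\leqslant s_i$ for all $i\leqslant j$. If $t_{j-1}=s_i$ with $i<j$, then \eqref{adm} gives $\{p(x)\geqslant2s_i\}\subset N_{j-1}$. So \eqref{know} gives $\dist(x,E_{N_{j-1}})\leqslant8s_i/\eta\leqslant16t_j/\eta$.

(ii) Write $\Phi_Lq=(s_j',b_j')$. Since $s_j'=e^Ls_j$ and $m_j\leqslant Ks_j$, the first condition in \eqref{adm} holds. Fix $j$ and $\iota$ with $b_j'(\iota)<2s_j'$. Then $b_j(\iota)<2s_j$, so $3s_j>b_j(\iota)+s_j\geqslant R_j(\iota)\geqslant0$, where $R_j$ refers to $q$. The properties of the flow give
\[b_j'(\iota)+s_j'\geqslant e^LR_j(\iota)\qquad\text{and}\qquad b_j'(\iota)+s_j'\geqslant(e^L-1)s_j.\]
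The first inequality takes care of the term involving $\cl_j$. By the second, it remains to prove that $p_\iota(x)\leqslant20Ks_j$.

Let $i\leqslant j$ be least with $t_i<6s_j$. On $N_{i-1}$ we have $\sup_{l<j}s_l\beta_l\geqslant6s_j$, so $R_j\geqslant3s_j$ on $\cl_j(N_{i-1})$. Hence $\iota\notin\cl_j(N_{i-1})$. Let $v\in E_{N_{i-1}}$ be nearest to $x$. Then $\|x-v\|\leqslant6Ks_j$ and $\|v\|\leqslant2Ks_0\leqslant2^{j+1}Ks_j$. Therefore
\[p_\iota(x)\leqslant2^{-j}\|v\|+3\|x-v\|\leqslant20Ks_j.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
For $i=1,2$, let $\mathcal H_i=\{(z,q):z\in Z_i,\ q\text{ is }d(z)\text{-tight}\}$. By Lemma \ref{param}, $\mathcal H_1\approx X\oplus c_0(\kappa)$ and $\mathcal H_2\approx c_0(\kappa)$.

Let $(z,q)\in\mathcal H_1$, let $\alpha$ come from $q$, and put $z'=T_\alpha z$. By Lemmas \ref{chart} and \ref{compare}, $\Phi_Lq$ is $d(z')$-admissible for some $L$ depending only on $X$. Let $q'\preceq\Phi_Lq$ be the $d(z')$-tight parameter in the orbit of $q$. This defines a map $(z,q)\mapsto(z',q')$ from $\mathcal H_1$ to $\mathcal H_2$.

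The same construction with $T_\alpha^{-1}$ defines a map in the other direction. Since $\alpha$ is constant on orbits, the two maps are mutually inverse. After enlarging $L$ we also have $q\preceq\Phi_Lq'$, so all the times involved lie in $[-L,L]$. By Lemma \ref{chart}(ii), $z'$ is a Lipschitz function of $(z,q)$. By Lemma \ref{slide}(ii), so is $q'$. The same reasoning applies to the inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
If (ii) holds, Theorems \ref{flat}(ii) and \ref{stable} give $X\approx X\oplus c_0(\kappa)\approx c_0(\kappa)$.

Suppose that $f:X\to c_0(\kappa)$ is a Lipschitz isomorphism. Enlarging alternately on the two sides, we may place any separable subspace of $X$ in a subspace $X_0$ such that $f(X_0)=c_0(\Gamma)$ for a countably infinite $\Gamma\subset\kappa$. By \cite{GKL}, $X_0$ is isomorphic to $c_0$. So (i) implies (iii).

Finally, assume (iii). Every separable subspace of $X$ has an equivalent AUF norm, hence so does $X$ \cite[Section 4]{CFL}. If $X$ were not an $\mathcal L_\infty$ space, then for each $n$ some finite dimensional $E_n\subset X$ would lie in no subspace $n$-isomorphic to a space $\ell_\infty^k$. The closed span of the $E_n$ could then lie in no copy of $c_0$.
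\end{proof}

\section{Technical lemmata}

It remains to prove Lemmas \ref{code} and \ref{chart}.

\begin{proof}[Proof of Lemma \ref{code}]
\emph{Step 1: allocation of coordinates.} For $\alpha<\mu^+$ fix distinct sets $J_\alpha\subset\mu$ and injections $e_\alpha:\alpha\to\mu$. For $\alpha\neq\alpha'$ fix $\sigma(\alpha,\alpha')\in J_\alpha\triangle J_{\alpha'}$. Let $S$ be the set of triples $(N,M,\nu)$ with $M\subset N\in[\mu]$ and $\nu<\mu$, so that $|S|=\mu$. Given $p$, define $h\in c_0^+(\mu)$ by
\[h(\xi)=\sup\{\min\{p_\alpha,p_{\alpha'}\}:\sigma(\alpha,\alpha')=\xi\}.\]
Let $\vartheta(\alpha,N)$ be the truncation to $[0,1]$ of
\[8\min\Bigl\{p_\alpha-\tfrac12,\ \ \min_{\xi\in N}h(\xi)-\tfrac18,\ \ \tfrac12-\sup\{p_{\alpha'}:\alpha'\neq\alpha,\ J_{\alpha'}\cap N=J_\alpha\cap N\}\Bigr\},\]
with the middle term omitted if $N=\varnothing$. For $s=(N,M,\nu)$, put
\[\chi_{\delta,s}=\sup\{\vartheta(\alpha,N):\alpha>\delta,\ J_\alpha\cap N=M,\ e_\alpha(\delta)=\nu\}.\]
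These numbers are $8$-Lipschitz functions of $p$, and each $\chi_{\delta,\cdot}$ has finite support. The supports are disjoint, because for given $N$ and $M$ at most one $\alpha$ with $J_\alpha\cap N=M$ has $\vartheta(\alpha,N)>0$. If $p_\alpha\geqslant1$ for some $\alpha>\delta$, then $\vartheta(\alpha,\{h\geqslant1/4\})=1$, and so $\max_s\chi_{\delta,s}=1$.

\emph{Step 2: one scale.} Let $E=c_0(S;c_0)$, which is isometric to $c_0(\mu)$. Consider pairs $(p,a)$ with $a\in[0,1]^{\mu^+}$, such that $a_\delta>0$ only if $p_\alpha\geqslant1$ for some $\alpha>\delta$. Put
\[K(a)=\{\zeta\in c_0(\mu^+;c_0):\|\zeta_\delta\|\leqslant a_\delta\text{ for all }\delta\}.\]
We construct a Lipschitz family $K(a)\times E\to E$ preserving $0$. Since $E\approx B_E\times E$ by Lemma \ref{cube}, it suffices to construct such a family $K(a)\times B_E\to B_E$. After rescaling $\zeta$, we may assume that $a\leqslant\ee$ for a small absolute constant $\ee$.

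For $a_\delta>0$ and $z\in E$, let
\[G_\delta z=2\int_{1/2}^1\max\{z_s:\chi_{\delta,s}\geqslant u\}\,du\in c_0,\]
the maximum being taken coordinatewise. This is homogeneous and $1$-Lipschitz in $z$. Because the integrand is monotone in $u$, it is also Lipschitz in $p$, with constant at most $C\|z\|$. For $\Delta\in c_0(\mu^+;c_0)$, define $F\Delta\in E$ by $(F\Delta)_s=\sum_\delta\min\{1,2\chi_{\delta,s}\}\Delta_\delta$. Then $G_\delta(z+F\Delta)=G_\delta z+\Delta_\delta$. Define
\[\Psi(\zeta,z)=z+F\Delta,\qquad\Delta_\delta=H_{a_\delta}(\zeta_\delta,G_\delta z)-G_\delta z,\]
with $\Delta_\delta=0$ when $a_\delta=0$. We have $\|\Delta_\delta\|\leqslant Ca_\delta$. Also $\Delta\in c_0(\mu^+;c_0)$, since the supports are disjoint and $H_\rho(0,0)=0$.

As $G_\delta\Psi(\zeta,z)=H_{a_\delta}(\zeta_\delta,G_\delta z)$, the map $\Psi$ is a bijection of $K(a)\times E$ onto $E$. Its inverse at $z'$ is found by setting $(\zeta_\delta,g_\delta)=H_{a_\delta}^{-1}(G_\delta z')$ and
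\[z=z'+D_a(z'),\qquad D_a(z')=F\bigl((g_\delta-G_\delta z')_\delta\bigr),\]
again with zero entries where $a_\delta=0$. On bounded sets, both maps are Lipschitz in all variables, including $(p,a)$. For fixed $p$ we have
\[\|D_a(z')\|\leqslant C\|a\|,\qquad\|D_a(z')-D_{a'}(z')\|\leqslant C\|a-a'\|,\qquad D_a(tz')=tD_{a/t}(z').\]
For a unit vector $u\in E$, let $n(t)=\|tu+D_a(tu)\|$. Then $|n(t)-t|\leqslant C\ee$, and for $t'>t>0$,
\[n(t')\geqslant n(t)+\frac{t'-t}{t}\bigl(n(t)-C\ee\bigr).\]
If $\ee$ is small, $n$ is less than $1$ on $[0,1/2]$ and increases with slope at least $1/2$ afterwards. Hence $\Psi(K(a)\times B_E)=\{tu:\|u\|=1,\ 0\leqslant t\leqslant t(u)\}$, where $t(u)\in[1/2,2]$ is a Lipschitz function of $(u,p,a)$. Dividing by $t(u)$ along each ray maps this set onto $B_E$, and completes the construction.

\emph{Step 3: all scales.} Let $\phi:[0,\infty)\to[0,2]$ be Lipschitz, with $\phi(t)=t$ on $[1/2,2]$ and $\phi=0$ outside $(1/4,4)$. For $r\geqslant0$ and $k\in\mathbb Z$, put $a_k(r)=2^k\phi(2^{-k}r)$ and $Q(r)=\prod_ka_k(r)B_{c_0}$. We claim that there is a norm preserving Lipschitz family $[-r,r]\times Q(r)\to Q(r)$.

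Let $W_k:\rr\oplus c_0(\mathbb Z;c_0)\to c_0(\mathbb Z;c_0)$ be the isometry which inserts the scalar at the start of the $k^{th}$ sequence. For $r=2^k(1+u)$ with $0\leqslant u\leqslant1$, let $O_r$ rotate the $k^{th}$ and $(k+1)^{st}$ sequences through the angle $u\pi/2$, oriented so that a quarter turn sends $(z_k,z_{k+1})$ to $(z_{k+1},-z_k)$. Put $W(r)=O_r^{-1}W_k(I\oplus O_r)$. This runs from $W_k$ to $W_{k+1}$. The operators $W(r)^{\pm1}$ are uniformly bounded and Lipschitz in $\log r$. They act only on the scalar and on two sequences, all of which range over balls of radius $r$. On these variables apply $v\mapsto\|v\|W(r)v/\|W(r)v\|$, and leave the other variables fixed. All vectors involved have norm $O(r)$, so this proves the claim.

Let $\mathbf Q$ be the $c_0$-product of the sets $Q(\rho_\delta)$, and let $\mathbf B=\{b:|b|\leqslant\rho\}$. The claim gives $\mathbf B\times\mathbf Q\approx\mathbf Q$. On the other hand, $\mathbf Q$ is the $c_0$-product over $k$ of the sets $K(a^k)$, where $a^k_\delta=a_k(\rho_\delta)$. If $a^k_\delta>0$, then $p_\alpha>2^{k-2}$ for some $\alpha>\delta$. So Step 2 applies to $(2^{2-k}p,2^{-k-1}a^k)$. Rescaling and taking the $c_0$-product over $k$, we obtain $\mathbf Q\times c_0(\mu)\approx c_0(\mu)$. Thus
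\[\mathbf B\times c_0(\mu)\approx\mathbf B\times\mathbf Q\times c_0(\mu)\approx\mathbf Q\times c_0(\mu)\approx c_0(\mu),\]
each time by a Lipschitz family indexed by $(p,\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chart}]
We drop the subscript $\alpha$, and use primes for objects built from $(t',\alpha')$ and $a'$. The constants implicit in $\lesssim$ and in the word ``controlled'' depend only on $X$ and $K$. We may assume $\delta>0$.

\emph{Step 1: the operator $F$.} Let $\psi(u)$ be the truncation of $8u-1$ to $[0,1]$, and let $Q_j=P[\alpha_j;3/4,7/8]$. Define $F_j:X\to Y_j$ by
\[(F_jx)_A=\min_{\iota\in A}\psi(\alpha_j(\iota))\,P_A(x-Q_{j-1}x).\]
These operators are uniformly bounded, and $F_j$ vanishes on $E_{N_{j-1}}$. So $F=(F_j)$ maps $X_\alpha$ into $Y$ and preserves control. Note that $F_j=F_jP_B$ whenever $B\supset\{\alpha_j>1/8\}$.

If $t_j\geqslant8\delta$, then $F_j'$ also vanishes on $E_{N_{j-1}}$, and $\|F_j-F_j'\|\lesssim\delta/t_j$ by \eqref{avg}. Hence
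\begin{equation}\label{Flip}
\|(F_j-F_j')x\|\lesssim\delta\qquad\text{if $t_j\geqslant8\delta$ and $(t,\alpha)$ controls $x$.}
\end{equation}
If $t_j<8\delta$, both $F_jx$ and $F_j'x'$ have norm $\lesssim\delta$. This proves the assertions about $F$.

\emph{Step 2: linear left inverses.} For a chain $\BB=(B_0\subset\dots\subset B_l)$ in $[I]$, with $B_{-1}=\varnothing$, let
\[G_\BB a=\sum_{j=0}^l(P_{B_j}-P_{B_{j-1}})a_{j,B_j}.\]
Then $\|G_\BB\|\leqslant\Lambda$. For $f\in c_0^+(I)$, let the \emph{defect} $\omega(\BB,f)$ be the supremum of $0$ and the numbers
\[\tfrac12-\alpha_j(\iota)\quad(j\leqslant l,\ \iota\in B_j),\qquad\alpha_j(\iota)-\tfrac12\quad(j\leqslant l,\ \iota\notin B_j),\qquad f(\iota)-\tfrac14\quad(\iota\notin B_l).\]
Let $\mathbf S^l$ be the chain with $B_j=\{\alpha_j>1/2\}$, $j\leqslant l$. If the support of $f$ lies in $\bigcup_jN_j$, then $\omega(\mathbf S^l,f)=0$ for large $l$. A chain with $\omega(\BB,f)\leqslant1/4$ satisfies
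\[\{\alpha_j>3/4\}\subset B_j\subset\{\alpha_j\geqslant1/4\},\qquad\{f>1/2\}\subset B_l.\]
It therefore has the following properties.
\begin{enumerate}[(a)]
\item $G_\BB Fx=P_{B_l}x$. Indeed, the coefficient in $(F_jx)_{B_j}$ is $1$, and $Q_{j-1}$ has range in $E_{B_{j-1}}$.
\item $G_\BB$ preserves control. Indeed, by \eqref{inh}, the terms whose index $i$ has $t_i\geqslant16t_{j-1}$ lie in $E_{N_{j-1}}$. The sum of the others has norm $\lesssim t_j$ by Lemma \ref{chain}(i).
\item If $l_0<l$ and $\{f>1/4\}\subset N_{l_0}$, then cutting $\BB$ off at $l_0$ does not increase its defect. It replaces $G_\BB$ with $P_{B_{l_0}}G_\BB$.
\end{enumerate}

\emph{Step 3: invariants.} For controlled $a$, put
\[\sigma_j=\sup_\BB\ \bigl(1-4\omega(\BB,4\alpha_j)\bigr)^+\,\|a_j-F_jG_\BB a\|.\]
By (a), $\sigma_j$ does not change when a vector $Fx$ is added to $a$. By (b), $\sigma_j\lesssim t_j$. The limit $x_a=\lim_lG_{\mathbf S^l}a$ exists by Lemma \ref{chain}(i). It is controlled, and
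\begin{equation}\label{rep}
\|(a-Fx_a)_j\|\leqslant\sigma_j.
\end{equation}

We claim that $|\sigma_j-\sigma_j'|\lesssim\delta$. By symmetry it suffices to bound $\sigma_j-\sigma_j'$ from above, and we may assume $t_j\geqslant8\delta$. Let $l_0$ be least with $t_{l_0}\leqslant t_j/64$. Then $t_{l_0}\geqslant t_j/128$ and $\{\alpha_j>1/16\}\subset N_{l_0}$. By (c), only chains with $l\leqslant l_0$ and defect below $1/4$ are needed to compute $\sigma_j$. For these, the two defects differ by $\lesssim\delta/t_j$. The norm in the definition is $\lesssim t_j$, and it changes by $\lesssim\delta$, by (b) and \eqref{Flip}. The claim follows.

Now let
\[g=\sup_j(2^{-j}+\sigma_j)\alpha_j,\qquad H_k=\{g>2^{-k}\}\quad(k\in\mathbb Z).\]
Since $2^{-j}\leqslant t_j$, we have $g\lesssim\sup_jt_j\alpha_j$. So $g\in c_0^+(I)$, its support is $\bigcup_jN_j$, and $\|g-g'\|\lesssim\delta$. By \eqref{inh}, there is $c_1>0$, depending only on $X$ and $K$, such that
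\begin{equation}\label{HN}
t_j\leqslant c_12^{-k}\quad\Longrightarrow\quad H_{k+2}\subset N_j.
\end{equation}

\emph{Step 4: the map $G$.} Put
\[\Pi_k=P[g;2^{-k},2^{1-k}],\qquad D_k=\Pi_{k+1}-\Pi_k,\qquad\widetilde D_k=\Pi_{k+2}-\Pi_{k-1}.\]
The operator $\Pi_k$ is an average of projections $P_A$ with $H_{k-1}\subset A\subset H_k$. Hence $\widetilde D_kD_k=D_k=D_kP_{H_{k+1}}$, the operator $D_k$ vanishes on $E_{H_{k-1}}$, and the range of $\widetilde D_k$ lies in that of $P_{H_{k+2}}-P_{H_{k-2}}$. These operators vanish for very negative $k$, and $\sum_kD_kx=x$ for $x\in X_\alpha$.

Embed $X^{**}$ isometrically in some $\ell_\infty(\Sigma)$, and fix a projection onto $X^{**}$. Composing biadjoints with this projection, we regard the finite rank operators $\widetilde D_k$ as maps from $\ell_\infty(\Sigma)$ to $X$.

Suppose that $\omega(\BB,2^kg)\leqslant1/4$. Then $H_{k+1}\subset B_l$, so $D_kG_\BB F=D_k$ on $X_\alpha$. If $\sigma_j>2^{3-k}$, then $B_j\subset H_{k-1}$. Therefore \eqref{rep} and Lemma \ref{chain}(i) give
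\begin{equation}\label{near}
\|D_kG_\BB a-D_kx_a\|\leqslant C_12^{-k},
\end{equation}
where $C_1$ depends on $X$ alone. Using the lattice supremum and the constant function $\mathbf1$ in $\ell_\infty(\Sigma)$, define
\[z_k=\sup\bigl\{D_kG_\BB a-16C_12^{-k}\omega(\BB,2^kg)\mathbf1:\ \omega(\BB,2^kg)\leqslant1/4\bigr\},\qquad G(a)=\sum_{k\in\mathbb Z}\widetilde D_kz_k.\]
These formulas do not involve $t$. Some chain has defect zero, so \eqref{near} gives $\|z_k-D_kx_a\|\leqslant C_12^{-k}$. It also shows that chains of defect greater than $1/8$ may be omitted from the supremum. In particular, the series converges and
\[G(a)=x_a+\sum_k\widetilde D_k(z_k-D_kx_a).\]
Here the $k^{th}$ term lies in $E_{H_{k+2}}$, has norm $\lesssim2^{-k}$, and vanishes unless $2^{-k}\lesssim t_0$. So \eqref{HN} shows that $G(a)$ is controlled. Adding $Fx$ to $a$ leaves $g$ unchanged and adds $D_kx$ to $z_k$. Hence it adds $x$ to $G(a)$. Clearly $G(0)=0$.

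\emph{Step 5: the Lipschitz estimate.} Let $l$ be the last index with $t_l\geqslant8\delta$, and put $v=G_{\mathbf S^l}a$ and $v'=G_{\mathbf S^l}a'$. If there is no such index, put $v=v'=0$. Since $\omega'(\mathbf S^l,0)\leqslant1/8$, these vectors are controlled by their respective frames. Moreover, $\|v-v'\|\lesssim\delta$ and $\|x_a-v\|\lesssim\delta$. By Step 1 and part (i), we may replace $a$ and $a'$ with $a-Fv$ and $a'-F'v'$. By \eqref{rep} and Step 3, we then have
\[\|a_j\|\leqslant\sigma_j+C\delta,\qquad\|a_j'\|\leqslant\sigma_j'+C\delta.\]
If $\omega(\BB,2^kg)\leqslant1/4$, the terms of $G_\BB a$ with $\sigma_j>2^{4-k}$ lie in $E_{H_{k-2}}$. Hence
\begin{equation}\label{small}
\dist(G_\BB a,E_{H_{k-2}})\lesssim2^{-k}+\delta,\qquad\|z_k\|\lesssim2^{-k}+\delta,
\end{equation}
and likewise for the primed objects.

Fix a large constant $M$, depending only on $X$ and $K$. First consider the indices with $2^{-k}\leqslant M\delta$. Split them into residue classes modulo $4$. By \eqref{small} and Lemma \ref{chain}(i), their total contribution to each of $G(a)$ and $G'(a')$ has norm $\lesssim\delta$.

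Now let $2^{-k}>M\delta$. If $M$ is large, then $H_{m-1}\subset H_m'\subset H_{m+1}$ for all $m\leqslant k+2$. So $\widetilde D_kz_k-\widetilde D_k'z_k'$ lies in the range of $P_{H_{k+3}}-P_{H_{k-3}}$. Using residue classes modulo $6$, it suffices to prove that each such difference has norm $\lesssim\delta$. We may assume $H_{k+3}\neq\varnothing$, so that $t_0,t_0'\gtrsim2^{-k}$. By \eqref{avg} and \eqref{small}, $\|(\widetilde D_k-\widetilde D_k')z_k\|\lesssim\delta$. It remains to show that $\|z_k-z_k'\|\lesssim\delta$.

Let $l_0$ be least with $t_{l_0}\leqslant c_12^{-k}$. Then $t_{l_0}\gtrsim2^{-k}$. By \eqref{HN} and (c), only chains with $l\leqslant l_0$ and defect at most $1/8$ are needed to compute $z_k$. For such a chain,
\[|\omega(\BB,2^kg)-\omega'(\BB,2^kg')|\lesssim2^k\delta.\]
So, for large $M$, it also occurs in the definition of $z_k'$. The operator $D_k-D_k'$ has norm $\lesssim2^k\delta$ and vanishes on $E_{H_{k-2}}$. Thus \eqref{small} gives $\|D_kG_\BB a-D_k'G_\BB a'\|\lesssim\delta$. Taking suprema, we obtain $z_k\leqslant z_k'+C\delta\mathbf1$. The reverse inequality follows by symmetry, and the proof is complete.
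\end{proof}

\end{document}
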